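# Maximum entropy and temperature memory in large $N$ hybrid systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In large $N$ semi-holography, two sectors coupled through their effective metrics carry separate entropies and can settle at different temperatures. It has been argued that global equilibrium is nevertheless the unique entropy maximum, and that typical states reach it at large energy density. We examine both claims analytically for conformal sectors in any dimension $d\geq3$.

We prove the first claim at all energies and extend it to kinetic and hydrodynamic states at rest that are arbitrarily far from equilibrium. We also show that it fails for some non-conformal equations of state. We replace the second claim by a sharp criterion, obtained from a relaxation theorem that is uniform up to infinite energy. The theorem gives the exponents $3/4$, $8/9$ and $2/9$ previously found numerically in $d=3$, and it proves thermalization, with a rate, when the initial temperatures agree. An initial temperature mismatch survives at infinite energy, and the homogeneous initial states that relax to global equilibrium have measure zero.

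## 1 Introduction

The quark-gluon plasma contains weakly interacting hard modes and strongly interacting soft modes. An account of its thermalization has to explain how they acquire a common temperature. Semi-holography [1, 2] describes both kinds of modes in one framework. In the democratic coupling scheme [3, 4], each sector evolves in an effective metric fixed by the stress tensor of the other, and the total stress tensor is conserved in flat space.

Kurkela et al. [4] constructed the global equilibrium of this system, proved its thermodynamic consistency and found its phase structure in $d=4$. They also observed that homogeneous density perturbations of the individual sectors are undamped at linear order. Hybrid attractors were studied in [5, 6].

At large $N$ there are also *pseudo-equilibria*, in which the two sectors are thermal at different physical temperatures $T_a$ and $T_b$. Mitra, Mondkar, Mukhopadhyay and Soloviev [7] asked whether these states obstruct thermalization. They introduced

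$$
\delta=\frac{T_a-T_b}{T_a+T_b},\qquad \mathcal R=\frac{S_f-S_{in}}{S_{geq}-S_{in}},\tag{1.1}
$$

where $S_{in}$, $S_f$ and $S_{geq}$ are the initial, final and global equilibrium entropy densities at total energy density $\mathcal E$.

Ref. [7] reached two conclusions. The first is that global equilibrium is the unique entropy maximum for arbitrary equations of state. The argument shows that $\delta=0$ is stationary among homogeneous pseudo-equilibria, and then uses a concavity that is observed but not proved. The second, based on simulations in $d=3$, is that $\mathcal R\to1$ as $\mathcal E\to\infty$ for typical initial states with any $\delta$. Both conclusions are used in the later work [8].

Here we establish the following for two conformal sectors.

1. The pair $(\mathcal E,\delta)$ is a global coordinate system on the pseudo-equilibria. At fixed $\mathcal E$ the entropy decreases strictly on both sides of $\delta=0$.
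2. Global equilibrium is the unique entropy maximum among all homogeneous states at rest with non-negative principal pressures, in kinetic theory and in causal BRSSS hydrodynamics. Inhomogeneous states at rest are included for $d=3$, and for $d=4$ in an explicit range of couplings.
3. Small anisotropies $\chi$ relax exponentially and change $\delta$ only by $O(|\chi|^2)$, uniformly up to $\mathcal E=\infty$. As $\chi\to0$, we have $\mathcal R\to1$ if and only if $\delta/|\chi|\to0$.
4. The homogeneous initial states that relax to global equilibrium have measure zero at every energy. For a random state near global equilibrium, $\mathcal R$ follows a universal beta distribution.

Results 1 and 2 prove and strengthen the first conclusion of [7] for conformal sectors, and a counterexample shows that some restriction on the equation of state is necessary. Result 3 proves the second conclusion for the protocol displayed in [7], which has $d=3$ and $\delta=0$. It disproves the conclusion for every fixed $\delta\neq0$, and for generic small anisotropy in $d=4$ even at $\delta=0$.

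The mechanism is that of the adiabatic piston, where two systems exchange work but no heat and the final temperatures depend on the friction coefficients [9, 10].

In Sec. 2 we solve the coupling equations. We describe the pseudo-equilibria in Sec. 3 and prove the entropy theorems in Sec. 4. Sec. 5 treats the dynamics, and Sec. 6 states what remains open.

## 2 The hybrid system

### 2.1 Metric coupling and the first law

Let $n=d-1\geq2$. We take the couplings of [4, 7] in the causal and ultraviolet complete range, $\gamma>0$ and $r=-\gamma'/\gamma>1$, and we set $\gamma=1$. Define $\tau^{\mu\nu}=\sqrt{-g}\,t^{\mu\nu}$ and $\tilde\tau^{\mu\nu}=\sqrt{-\tilde g}\,\tilde t^{\mu\nu}$. Their indices are lowered and traced with $\eta_{\mu\nu}$. The coupling equations are

$$
g_{\mu\nu}=\eta_{\mu\nu}+\tilde\tau_{\mu\nu}-r\,\eta_{\mu\nu}\operatorname{tr}\tilde\tau,\qquad
\tilde g_{\mu\nu}=\eta_{\mu\nu}+\tau_{\mu\nu}-r\,\eta_{\mu\nu}\operatorname{tr}\tau .\tag{2.1}
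$$

Each stress tensor is conserved in its own metric. Every formula below for the first sector has a counterpart for the second, marked by a tilde or by the index 2.

We say that a state is *at rest* if $t^{0i}=\tilde t^{0i}=0$. The states evolved in [7] are of this kind. For such states,

$$
g=-a^2dt^2+b^2(H_1)_{ij}dx^idx^j,\qquad t^0{}_0=-\varepsilon,\qquad t^i{}_j=P(1+\chi_1)^i{}_j,\tag{2.2}
$$

where $\det H_1=1$ and $\chi_1=\pi/P$ is the traceless shear stress in units of the pressure. We write

$$
p_1=ab^nP,\qquad |\chi_i|^2=\operatorname{tr}\chi_i^2,\qquad |\chi|^2=|\chi_1|^2+|\chi_2|^2 .
$$

The equation of state assigns to $\varepsilon$ a temperature $T_1$ and an entropy density $s_{eq}$. The corresponding physical quantities are $T_a=aT_1$ and $S_1^{eq}=b^ns_{eq}$.

The total energy density is [4]

$$
\mathcal E=ab^n\varepsilon+\tilde a\tilde b^n\tilde\varepsilon+W,\qquad
W=\tfrac12\left(\tau^{\mu\nu}\tilde\tau_{\mu\nu}-r\operatorname{tr}\tau\operatorname{tr}\tilde\tau\right).\tag{2.3}
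$$

By (2.1), $2\,\mathrm dW=\tau^{\mu\nu}\mathrm dg_{\mu\nu}+\tilde\tau^{\mu\nu}\mathrm d\tilde g_{\mu\nu}$. The terms in $\mathrm da$ and $\mathrm d\tilde a$ therefore cancel in $\mathrm d\mathcal E$. For any equations of state we obtain

$$
\mathrm d\mathcal E=T_a\,\mathrm dS_1^{eq}+T_b\,\mathrm dS_2^{eq}+\tfrac12\sum_ip_i\operatorname{tr}\left(\chi_iH_i^{-1}\mathrm dH_i\right).\tag{2.4}
$$

### 2.2 Exact solution for conformal sectors

Except in Sec. 4.4, we take $\varepsilon=nP$ with $P=\nu_1T_1^d$, and likewise $\tilde P=\nu_2T_2^d$. The constants $\nu_i>0$ are arbitrary. With $v=a/b$ and $\rho_1=Pb^d$,

$$
p_1=v\rho_1,\qquad S_1^{eq}=d\,\nu_1^{1/d}\rho_1^{n/d},\qquad \nu_1T_a^d=v^d\rho_1,\qquad T_a\,\mathrm dS_1^{eq}=nv\,\mathrm d\rho_1.\tag{2.5}
$$

We assume positive energy densities and non-negative principal pressures, $1+\chi_i\geq0$.

Inserting (2.1) into $\tau^{\mu\nu}g_{\mu\nu}=\tilde\tau^{\mu\nu}\tilde g_{\mu\nu}=0$ gives $\operatorname{tr}\tau=\operatorname{tr}\tilde\tau=-2W$. Hence $g=\mu\eta+\tilde\tau$ and $\tilde g=\mu\eta+\tau$ with the same factor $\mu=1+2rW$. This factor is positive, because $\mu=a^2+\tilde\tau^{00}$.

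Put $\tau^{00}=\mu\alpha$, $\tau^{ij}=\mu K_{ij}$, $k=\operatorname{tr}K$ and $\vartheta=2W/\mu$. The matrix $K$ is positive semidefinite. The coupling and trace conditions become

$$
\begin{gathered}
a^2=\mu(1-\tilde\alpha),\qquad b^2H_1=\mu(1+\tilde K),\qquad \mu=\frac1{1-r\vartheta},\\
\vartheta=\alpha-k=\tilde\alpha-\tilde k=\alpha\tilde\alpha+\operatorname{tr}K\tilde K .
\end{gathered}\tag{2.6}
$$

In particular, $0<\alpha,\tilde\alpha<1$ and $0<\vartheta<1/r$.

Now write $K=\frac{\alpha x}{n}(1+\kappa)$ and $\tilde K=\frac{\tilde\alpha y}{n}(1+\tilde\kappa)$, with $\kappa,\tilde\kappa$ traceless and $0<x,y<1$. Set $u=1-x$ and $w=1-y$. The general solution of (2.6) is

$$
\alpha=\frac wZ,\qquad \tilde\alpha=\frac uZ,\qquad \vartheta=\frac{uw}Z,\qquad
Z=1+\frac{xy}{n}\left(1+\frac{\operatorname{tr}\kappa\tilde\kappa}{n}\right).\tag{2.7}
$$

With $e_i=p_i/\mu^2$ we also have

$$
e_1(1+\chi_1)=K(1+\tilde K),\qquad ne_1=\alpha(1-\tilde\alpha),\qquad \mathcal E=n\mu^2(e_1+e_2)+W .\tag{2.8}
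$$

Two consequences will be needed. First,

$$
\lambda:=\mathcal E^{-1/2}=\frac{1-r\vartheta}{\sqrt{n(e_1+e_2)+\vartheta(1-r\vartheta)/2}}.\tag{2.9}
$$

*Infinite energy is therefore the ordinary hypersurface $r\vartheta=1$ in the coordinates $(x,y,\kappa,\tilde\kappa)$.* Since $\lambda\mu$ is analytic and positive there, so are $a\mathcal E^{-1/4}$, $b\mathcal E^{-1/4}$, $p_i/\mathcal E$, $T_{a,b}\mathcal E^{-1/d}$ and $S_i^{eq}\mathcal E^{-n/d}$. The quantities $\lambda$, $H_i$, $\chi_i$ and $\delta$ are analytic there too. In particular,

$$
P=\mathcal E^{\,1-d/4}\times(\text{a positive analytic function}).\tag{2.10}
$$

The effective temperatures thus saturate in $d=4$, as found in [4], but they grow without bound in $d=3$.

Second, the stresses control the traceless parts $K_0$ and $\tilde K_0$ of $K$ and $\tilde K$. Let $\hat\chi_i=H_i^{1/2}\chi_iH_i^{-1/2}$, which is symmetric. By (2.8),

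$$
K=e_1(1+\tilde K)^{-1/2}(1+\hat\chi_1)(1+\tilde K)^{-1/2}.
$$

We have $1+\tilde K\geq1$, and the map $t\mapsto1/(1+t)$ contracts differences of non-negative eigenvalues. In the Frobenius norm it follows that $\|K_0\|\leq e_1(|\chi_1|+\|\tilde K_0\|)$. Equation (2.8) also gives $e:=\sqrt{e_1e_2}\leq1/(4n)$. We divide the norm inequality by $\sqrt{e_1}$ and add its counterpart to obtain

$$
\frac{\|K_0\|}{\sqrt{e_1}}+\frac{\|\tilde K_0\|}{\sqrt{e_2}}\leq\frac{\sqrt{e_1}\,|\chi_1|+\sqrt{e_2}\,|\chi_2|}{1-e}.
$$

Thus $\chi=0$ forces $\kappa=\tilde\kappa=0$. Moreover, $\xi:=\operatorname{tr}K_0\tilde K_0$ satisfies

$$
2|\xi|\leq\frac{e}{(1-e)^2}\sum_ie_i|\chi_i|^2\leq nc_n\sum_ie_i|\chi_i|^2,\qquad c_n:=\frac4{(4n-1)^2}.\tag{2.11}
$$

### 2.3 Coarse-grained entropy away from equilibrium

Let $S_1=\sqrt{-g}\,s_1^0$ be the coarse-grained entropy per unit physical volume, and let $S=S_1+S_2$. We call a state of Sec. 2.2 *admissible* if

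$$
0<S_i\leq S_i^{eq}\left(1-c\,|\chi_i|^2\right)^{n/2d}\quad\text{for some }c>c_n.\tag{2.12}
$$

We now show that in both descriptions considered in [7], every such state with positive entropies is admissible.

**Kinetic theory.** Let $f(\mathbf k)$ be any distribution of massless particles in an orthonormal frame. A linear map $\Lambda$ of momentum space with unit determinant preserves the entropy. The use of such rearrangements to bound energies goes back to Gardner [11]. By the Cauchy–Schwarz inequality, the rearranged energy density obeys

$$
\varepsilon_\Lambda^2=\Big(\int f\,|\Lambda\mathbf k|\Big)^2\leq\varepsilon P\operatorname{tr}\left[\Lambda^T\Lambda(1+\hat\chi_1)\right].
$$

The infimum of the right side over $\Lambda$ is $\varepsilon^2\det(1+\chi_1)^{1/n}$. The thermal distribution maximizes the entropy at given energy, so $s_1\leq s_{eq}(\varepsilon_\Lambda)\propto\varepsilon_\Lambda^{n/d}$. Maclaurin's inequality then gives

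$$
\left(\frac{S_1}{S_1^{eq}}\right)^{2d/n}\leq\det(1+\chi_1)^{1/n}\leq\left(1-\frac{|\chi_1|^2}{n(n-1)}\right)^{1/2}.
$$

Hence (2.12) holds with $c=1/(2n(n-1))>c_n$.

**BRSSS hydrodynamics** [12]. Let $G_1=\eta/(\tau_\pi P)$, which is a constant. We assume throughout that $0<G_i\leq d/2$. This is the usual causality bound $\tau_\pi\geq2\eta/(\varepsilon+P)$, and the parameters of [7] satisfy it. The entropy is

$$
S_i=S_i^{eq}\left(1-\frac{|\chi_i|^2}{4dG_i}\right).\tag{2.13}
$$

Non-negative pressures imply $|\chi_i|^2\leq n(n-1)$, so $t:=|\chi_i|^2/(2d^2)<1/2$. Therefore

$$
(S_i/S_i^{eq})^{2d/n}\leq(1-t)^2\leq1-\tfrac32t .
$$

This is (2.12) with $c=3/(4d^2)$. It exceeds $c_n$ because $3(4n-1)^2>16(n+1)^2$ for $n\geq2$.

## 3 The space of pseudo-equilibria

In a pseudo-equilibrium, $\kappa=\tilde\kappa=0$ and $S_i=S_i^{eq}$. Equation (2.7) then gives

$$
v^2=x,\qquad b^2=\frac{n+y}D,\qquad W=\frac{nuw}{2D},\qquad D=n+xy-rn\,uw .\tag{3.1}
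$$

The pseudo-equilibria are exactly the points of $\Omega=\{(x,y)\in(0,1)^2:D>0\}$. Define

$$
A_m=\frac{x^m\,w(n+y)}{D^2},\qquad B_m=\frac{y^m\,u(n+x)}{D^2}.\tag{3.2}
$$

The pair $(A_m,B_m)$ equals $(\rho_1,\rho_2)$ for $m=\frac12$, and $(p_1,p_2)$ for $m=1$. For $m=\frac{d+1}2$ it equals $(\nu_1T_a^d,\nu_2T_b^d)$. When $d=4$ and $T_a=T_b$, these are the equilibrium equations of [4].

In Appendix A we verify that, throughout $\Omega$,

$$
\frac{\partial(\rho_1,\rho_2)}{\partial(x,y)}<0,\qquad \partial_x\mathcal E<0,\qquad\partial_y\mathcal E<0.\tag{3.3}
$$

These signs determine the global structure.

*Both $(S_1,S_2)\in(0,\infty)^2$ and $(\mathcal E,\delta)\in(0,\infty)\times(-1,1)$ are global smooth coordinates on $\Omega$. At fixed energy,*

$$
T_a\,\partial_\delta S_1=-T_b\,\partial_\delta S_2>0.\tag{3.4}
$$

To prove this, let $\ell=\ln(\rho_1/\rho_2)$. Then $e^\ell=\phi(x)/\phi(y)$, where

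$$
\phi(x)=\frac{\sqrt x}{(1-x)(n+x)}
$$

has positive derivative and maps $(0,1)$ onto $(0,\infty)$. A level set of $\ell$ is therefore an increasing curve from $(0,0)$ to $(1,1)$. Along it, $D$ increases from $n(1-r)<0$ to $d$. We call the part with $D>0$ a *ray*.

By (3.3), $\rho_1$ and $\rho_2$ have no stationary point on a ray. They therefore decrease strictly, from $\infty$ at $D=0$ to zero at $(1,1)$. This proves that $(\rho_1,\rho_2)$, and hence $(S_1,S_2)$, are global coordinates. We denote the energy in these coordinates by $\mathcal E_*(S_1,S_2)$. By (2.4), its gradient is $(T_a,T_b)$.

The energy also decreases from $\infty$ to zero along each ray. Each energy shell is thus a smooth curve parametrized by $\ell\in\mathbb R$. By (3.3), $x$ and $y$ vary in opposite directions on it, so $dx/d\ell>0>dy/d\ell$. Now

$$
(T_a/T_b)^d=(\nu_2/\nu_1)\,(x/y)^{d/2}e^{\ell}.
$$

Hence $\delta$ has positive derivative along the shell and runs from $-1$ to $1$. Equation (3.4) follows from $\mathrm d\mathcal E=0$ and the growth of $S_1/S_2$. This completes the proof.

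The argument extends to infinite energy. On the curve $D=0$, (2.9) gives $\partial_x\lambda>0$ and $\partial_y\lambda>0$. Both $(\lambda,\ell)$ and $(\lambda,\delta)$ therefore remain coordinates at $\lambda=0$, and (3.4) divided by $\mathcal E$ remains strict there.

## 4 Global equilibrium is the unique state of maximum entropy

### 4.1 Comparison with pseudo-equilibria

Since $T_a/T_b=(1+\delta)/(1-\delta)$, integrating (3.4) gives the exact entropy deficit

$$
S_{geq}(\mathcal E)-S(\mathcal E,\delta)=\int_0^\delta\frac{2\delta'}{1-\delta'}\,\partial_{\delta}S_1(\mathcal E,\delta')\,\mathrm d\delta' .\tag{4.1}
$$

It increases strictly as $\delta$ moves away from zero in either direction. *At every energy there is exactly one homogeneous global equilibrium, and it has more entropy than any other pseudo-equilibrium.* This holds for all $d\geq3$, $r>1$ and $\nu_1/\nu_2$, including the couplings for which the canonical ensemble has a first-order transition.

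### 4.2 Comparison with states far from equilibrium

The interaction energy contains a term bilinear in the two shear stresses, and this term can be negative. Anisotropy could therefore release energy and raise the total entropy. The following inequality excludes this.

*Every admissible state satisfies*

$$
\mathcal E\;\geq\;\mathcal E_*(S_1,S_2)+\frac n2(c-c_n)\left(p_1|\chi_1|^2+p_2|\chi_2|^2\right).\tag{4.2}
$$

*Consequently $S\leq S_{geq}(\mathcal E)$, with equality only in global equilibrium.*

Fix an admissible state, with variables $x,y,\alpha,K,\dots$ as in Sec. 2.2. Define $\bar\rho_i$ by $S_i=d\,\nu_i^{1/d}\bar\rho_i^{\,n/d}$, so that $\bar\rho_i^2\leq\rho_i^2(1-c|\chi_i|^2)$. We compare the state with pseudo-equilibria, whose variables carry a label $0$, through the function

$$
\Phi(x_0,y_0)=n(v_0\bar\rho_1+\tilde v_0\bar\rho_2)+W_0 .
$$

**Lower bound on $\Phi$.** Equations (2.3)–(2.5) give $\mathrm dW_0=-n(\rho_{1,0}\,\mathrm dv_0+\rho_{2,0}\,\mathrm d\tilde v_0)$. Hence

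$$
\mathrm d\Phi=n(\bar\rho_1-\rho_{1,0})\,\mathrm dv_0+n(\bar\rho_2-\rho_{2,0})\,\mathrm d\tilde v_0 .
$$

Restrict to the ray $\rho_{1,0}/\rho_{2,0}=\bar\rho_1/\bar\rho_2$. As $v_0$ and $\tilde v_0$ increase, both brackets change from negative to positive at the same point. There $\Phi=\mathcal E_*(S_1,S_2)$. Thus $\Phi\geq\mathcal E_*(S_1,S_2)$ on the whole ray.

Since $W_0$ takes every positive value on the ray, we can choose $(x_0,y_0)$ with $W_0=W$, and hence $\vartheta_0=\vartheta$. It remains to bound $\Phi$ from above at this point.

**Upper bound on $\Phi$.** We have $b^2=\mu\det(1+\tilde K)^{1/n}\leq\mu(1+\tilde k/n)$. It follows that

$$
(n\rho_1)^2=np_1\,\mu\alpha\,b^2\leq\mu^4\,ne_1\,\alpha(1+\tilde k/n).
$$

The arithmetic-geometric mean inequality, applied in each sector, gives

$$
\frac{2(\Phi-W)}{\mu^2}\leq\Psi(x_0,y_0)+n\sum_ie_i\left(1-c|\chi_i|^2\right),\tag{4.3}
$$

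where

$$
\Psi(x_0,y_0)=x_0\,\alpha(1+\tilde k/n)+y_0\,\tilde\alpha(1+k/n).
$$

At the state's own values, (2.8) gives $\Psi(x,y)=n(e_1+e_2)-2\xi$.

To compare the two values of $\Psi$, put $h=1-\vartheta/n$ and

$$
X=1-hx=u(1+k/n),\qquad Y=1-hy=w(1+\tilde k/n).
$$

Likewise let $X_0=1-hx_0$ and $Y_0=1-hy_0$. All four numbers are positive. From (2.7),

$$
X_0Y_0=1-h+h\vartheta,\qquad XY=X_0Y_0+hZ\xi .
$$

Using $X_0Y+Y_0X\geq2\sqrt{XYX_0Y_0}$, we find

$$
\Psi(x_0,y_0)-\Psi(x,y)=\frac{2XY-X_0Y-Y_0X}{hZ}\leq2\xi\,\frac{\sqrt{XY}}{\sqrt{XY}+\sqrt{X_0Y_0}} .
$$

The last fraction lies in $(0,1)$, so $\Psi(x_0,y_0)\leq n(e_1+e_2)+2|\xi|$. Inserting this and (2.11) into (4.3) gives

$$
\Phi\leq\mathcal E-\frac n2(c-c_n)\sum_ip_i|\chi_i|^2 ,
$$

which proves (4.2).

Finally, $S_{geq}$ increases strictly with energy, so $S\leq S_{geq}(\mathcal E_*)\leq S_{geq}(\mathcal E)$. Equality requires $\mathcal E=\mathcal E_*(S_1,S_2)$, and therefore $\chi=0$. The state is then isotropic, with $\mathcal E=\mathcal E_*(S_1^{eq},S_2^{eq})$. This forces $S_i=S_i^{eq}$, so both sectors are thermal, and (4.1) forces $\delta=0$.

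### 4.3 Comparison with inhomogeneous states

A pointwise bound does not exclude a gain of entropy by phase separation. For that we need convexity.

*The function $\mathcal E_*(S_1,S_2)$ is strictly convex for every $r>1$ in $d=3$. In $d=4$ it is strictly convex if and only if $r\geq5/4$.*

By Sec. 3, the Hessian is positive along each energy shell, since there

$$
\mathrm dT_a\,\mathrm dS_1+\mathrm dT_b\,\mathrm dS_2=T_a\,\mathrm dS_1\,\mathrm d\ln(T_a/T_b)>0 .
$$

Appendix A shows that its determinant is positive everywhere in the stated ranges. It also shows that the determinant is negative somewhere when $d=4$ and $r<5/4$. This proves the statement. The loss of convexity at small $r$ belongs to the phase structure found in [4]. What we add is joint convexity in the two entropies.

Now consider a configuration in a finite volume that is admissible at each point. In the convex range, (4.2) and Jensen's inequality give

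$$
\langle\mathcal E\rangle\geq\mathcal E_*(\langle S_1\rangle,\langle S_2\rangle)\tag{4.4}
$$

for the spatial averages. Hence $\langle S\rangle\leq S_{geq}(\langle\mathcal E\rangle)$, with equality only for homogeneous global equilibrium.

### 4.4 A non-conformal counterexample

Take two identical sectors with $\varepsilon=s^{1+c_s^2}$ and $P=c_s^2\varepsilon$. For $0<c_s^2<1$ each sector is causal and has positive specific heat. At $c_s=0$ we have $T_a=a$, and (2.1) becomes

$$
(r-1)S_1=a(\tilde a^2-1),\qquad (r-1)S_2=\tilde a(a^2-1),
$$

with $\tilde b^2=1+rS_1/a$ and $b^2=1+rS_2/\tilde a$. Subtracting the two equations gives

$$
T_a-T_b=-\frac{(r-1)(S_1-S_2)}{1+a\tilde a}.
$$

On an energy shell, $dS/dS_1=1-T_a/T_b$. At any symmetric point $a=\tilde a>1$ we therefore have

$$
\frac{dS}{dS_1}=0,\qquad\frac{d^2S}{dS_1^2}=\frac{2(r-1)}{a(1+a^2)}>0 .
$$

The Jacobian of the equations for $(a,\tilde a)$ at this point is $(a^2-1)^2-4a^4\neq0$, and the coupling equations are smooth in $c_s^2$. By the implicit function theorem, the symmetric solution and the sign of the second derivative persist for small $c_s^2>0$.

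*For these equations of state, a global equilibrium is a strict local minimum of the entropy among pseudo-equilibria of the same energy.*

## 5 Dynamics and the persistence of the temperature mismatch

### 5.1 An obstruction that is independent of the dynamics

Take an admissible homogeneous initial state with energy density $\mathcal E$ and entropies $S_i^{in}$. In the convex range we may also take an inhomogeneous one and use averages. Define $\delta_\pm$ by

$$
S_1(\mathcal E,\delta_-)=S_1^{in},\qquad S_2(\mathcal E,\delta_+)=S_2^{in}.
$$

These numbers exist and satisfy $\delta_-\leq\delta_+$. Indeed, by (4.2) or (4.4), some point of the shell has both entropies at least as large as the initial ones. Also, $S_1$ and $S_2$ tend to zero at opposite ends of the shell.

*If neither sector's entropy decreases and the evolution ends in a homogeneous pseudo-equilibrium, then its final mismatch obeys*

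$$
\delta_-\leq\delta_f\leq\delta_+ .\tag{5.1}
$$

This follows at once from (3.4). The intermediate states may be inhomogeneous and may carry flows.

In particular, no state with $S_1^{in}>S_1(\mathcal E,0)$ can thermalize. Both sides scale as $\mathcal E^{n/d}$, and (3.4) stays strict at $\lambda=0$. This open set of states therefore does not shrink away at large energy.

### 5.2 Hybrid BRSSS relaxation at all energies

We now prove that relaxation occurs and compute its outcome, without assuming a second law. Each sector obeys the truncated BRSSS equation

$$
\tau_\pi\left(U\cdot\nabla+\tfrac dn\nabla\cdot U\right)\pi^{\mu\nu}+\pi^{\mu\nu}=-2\eta\,\nabla^{\langle\mu}U^{\nu\rangle}.
$$

Here $U^\mu$ is the fluid velocity and $\tau_\pi T_1$ is constant. The viscosity has its standard normalization, to which (2.13) corresponds.

Set $\Sigma_i=H_i^{-1}\dot H_i$ and $\Gamma_1=a/\tau_\pi\propto T_a$. For homogeneous states at rest, the Ward identities and relaxation equations are

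$$
\frac{\dot\rho_i}{\rho_i}+\frac1{2n}\operatorname{tr}\chi_i\Sigma_i=0,\qquad
\dot\chi_i+G_i\Sigma_i+\tfrac12[\Sigma_i,\chi_i]+\frac{\dot\rho_i}{\rho_i}\chi_i=-\Gamma_i\chi_i .\tag{5.2}
$$

We first linearize about a pseudo-equilibrium. With $H_i=1+h_i$, Sec. 2.2 gives

$$
h_1=q_2\tilde\kappa,\qquad h_2=q_1\kappa,\qquad\chi_1=\kappa+h_1,\qquad\chi_2=\tilde\kappa+h_2,
$$

where $q_1=xw/(n+x)$ and $q_2=yu/(n+y)$. These satisfy $p_1q_2=p_2q_1$ and $\zeta:=\sqrt{q_1q_2}<1/(4n)$.

The linear map $(\kappa,\tilde\kappa)\mapsto(\chi_1,\chi_2)$ is thus invertible. Consequently $(\lambda,\delta,\hat\chi_1,\hat\chi_2)$ is a chart around any compact set of pseudo-equilibria, including those at $\lambda=0$. We label initial states in this chart.

In the variables $z_i=\sqrt{p_i}\,\hat\chi_i$, the linearized equations are $M\dot z=-Lz$, with

$$
M=\begin{pmatrix}1/G_1&0\\0&1/G_2\end{pmatrix}+\frac{\zeta}{1-\zeta^2}\begin{pmatrix}-\zeta&1\\1&-\zeta\end{pmatrix},\qquad L=\operatorname{diag}\left(\frac{\Gamma_1}{G_1},\frac{\Gamma_2}{G_2}\right).\tag{5.3}
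$$

The least eigenvalue of the second term of $M$ is $-\zeta/(1-\zeta)>-1/(4n-1)$. Since $1/G_i\geq2/d$, the matrix $M$ is positive definite.

Products of the $z_i$ will be understood to include a trace. With $\theta_i=M_{ii}/L_{ii}$, define the quadratic forms

$$
\begin{gathered}
Q_1=\frac{(Mz)_1^2}{4M_{11}}+\frac{\theta_2}{\theta_1+\theta_2}Q',\qquad
Q_2=\frac{(Mz)_2^2}{4M_{22}}+\frac{\theta_1}{\theta_1+\theta_2}Q',\\
Q'=-\frac{M_{12}}2z_1z_2-\frac{M_{12}^2}4\left(\frac{z_1^2}{M_{22}}+\frac{z_2^2}{M_{11}}\right).
\end{gathered}\tag{5.4}
$$

We will see that $Q_i$ is the heat dissipated in sector $i$. The nonlinear result is the following.

*Fix $\mathcal E_{\min}>0$ and a compact interval $I\subset(-1,1)$. There is a $\chi_*>0$ such that every initial state with $\mathcal E\geq\mathcal E_{\min}$, $\delta\in I$ and $|\chi|<\chi_*$ evolves for all time and converges exponentially to a pseudo-equilibrium. Moreover,*

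$$
S_f-S_{in}=\frac{Q_1}{T_a}+\frac{Q_2}{T_b}+O\big(\mathcal E^{n/d}|\chi|^3\big),\qquad
\delta_f=\delta+\Delta(\chi)+O\big(|\chi|^3\big),\tag{5.5}
$$

*where $\Delta$ is a quadratic form with bounded coefficients. The right sides are evaluated on the initial data, and all bounds are uniform in $\mathcal E$.*

**Regularity.** By (2.4), $\dot{\mathcal E}$ is the sum of the two Ward expressions in (5.2) with positive weights $np_i$. The Ward identities are therefore equivalent to

$$
\dot\lambda=0,\qquad\dot\ell=-\frac1{2n}\operatorname{tr}(\chi_1\Sigma_1-\chi_2\Sigma_2).
$$

Use the coordinates $(\lambda,\ell,\kappa,\tilde\kappa)$ and the time $\hat t=\mathcal E^{1/d}t$. The equations are linear in the time derivatives, and by Sec. 2.2 their coefficients are analytic through $\lambda=0$. At $\chi=0$ the matrix multiplying the derivatives is block diagonal, and it is invertible because $M$ is.

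Nearby we thus have an analytic ordinary differential equation whose parameter $\lambda$ ranges over the compact interval $[0,\mathcal E_{\min}^{-1/2}]$. Its vector field vanishes at $\chi=0$. By rotational invariance, a scalar has no term linear in the traceless tensors $\hat z=z/\sqrt{\mathcal E}$. With $\hat L=\mathcal E^{-1/d}L$, the equation therefore has the form

$$
\frac{d\hat z}{d\hat t}=-M^{-1}\hat L\,\hat z+O(|\hat z|^2),\qquad\frac{d\delta}{d\hat t}=O(|\hat z|^2).\tag{5.6}
$$

**Convergence.** Let $I'\subset(-1,1)$ be a compact interval containing $I$ in its interior. While $\delta\in I'$, both $M$ and $\hat L$ are bounded and uniformly positive. As in the stability theory of Israel–Stewart fluids [13], we use a quadratic Lyapunov function, $V=\hat z\cdot M\hat z$. It obeys

$$
dV/d\hat t=-2\hat z\cdot\hat L\hat z+O(|\hat z|^3).
$$

For small data it follows that

$$
|\hat z(\hat t)|\leq C|\hat z(0)|e^{-\sigma\hat t},\qquad|\delta(\hat t)-\delta(0)|\leq C|\hat z(0)|^2,
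$$

with uniform constants $C,\sigma>0$. If $\chi_*$ is small enough, the solution never leaves this region, and it converges exponentially. By Duhamel's formula, $\hat z$ differs from the linear solution with frozen coefficients by $O(|\hat z(0)|^2e^{-\sigma'\hat t})$, for some uniform $\sigma'>0$.

**Dissipated heat.** Equations (2.5), (2.13) and (5.2) give

$$
T_a\dot S_1=\tfrac12L_{11}z_1^2+O(\mathcal E^{1+1/d}|\chi|^3).
$$

To leading order the heats are therefore $Q_i=\frac12L_{ii}\int_0^\infty z_i^2\,dt$, evaluated on the linear solution. Integrating the time derivatives of $z\cdot Mz$ and of $(Mz)_i^2$ gives

$$
Q_1+Q_2=\tfrac14z\cdot Mz,\qquad
\theta_iQ_i+\frac{M_{12}}2\int_0^\infty z_1z_2\,dt=\frac{(Mz)_i^2}{4L_{ii}},\tag{5.7}
$$

with initial values on the right sides. Eliminating the integral yields (5.4) and the first formula of (5.5).

**Final mismatch.** Expand the initial entropy of the first sector as

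$$
S_1^{in}=S_1(\mathcal E,\delta)-\frac{J}{T_a}+O(\mathcal E^{n/d}|\chi|^3).
$$

The quadratic form $J$ is fixed by Sec. 2.2 and (2.13). At given $G_i$ it does not depend on the relaxation times. The final entropy of this sector is $S_1(\mathcal E,\delta_f)$, so

$$
\Delta=\frac{Q_1-J}{T_a\,\partial_\delta S_1}.\tag{5.8}
$$

By Sec. 3, the denominator divided by $\mathcal E$ is bounded away from zero. This completes the proof.

Since $Q'\not\equiv0$, equations (5.4) and (5.8) have a further consequence. *With the other parameters fixed, $\Delta$ can vanish identically for at most one value of the ratio of the relaxation times.*

### 5.3 The limit of large energy density

We write $A\asymp B$ when $A/B$ lies between two positive constants independent of $\mathcal E$. Equation (4.1) gives $S_{geq}-S_f\asymp\mathcal E^{n/d}\delta_f^2$. The heats are non-negative and their sum is positive definite, so $S_f-S_{in}\asymp\mathcal E^{n/d}|\chi|^2$. For small $\chi\neq0$ we conclude that

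$$
\boxed{\;\frac1{\mathcal R}-1\asymp\frac{\big(\delta+\Delta(\chi)+O(|\chi|^3)\big)^2}{|\chi|^2}\;}\tag{5.9}
$$

*Along any sequence of these initial states with $\chi\to0$, we have $\mathcal R\to1$ if and only if $\delta/|\chi|\to0$.* The energy does not appear in this criterion.

The protocol of [7] holds $\delta$ and the shear stresses $(\pi,\tilde\pi)\neq0$ fixed while $\mathcal E\to\infty$. By (2.10), within our chart this means

$$
|\chi|\asymp\mathcal E^{\,d/4-1}.\tag{5.10}
$$

**Three dimensions.** Here $|\chi|\asymp\mathcal E^{-1/4}$, so Sec. 5.2 applies to fixed stresses of any size once $\mathcal E$ is large. The total shear stress $\Pi$ is the symmetric part of $p_1\chi_1+p_2\chi_2$. Barring a cancellation between the leading terms of the two sectors,

$$
|\Pi|\asymp\mathcal E^{3/4},\qquad S_f\asymp\mathcal E^{2/3}\asymp|\Pi|^{8/9},\qquad S_f-S_{in}\asymp\mathcal E^{1/6}\asymp|\Pi|^{2/9}.\tag{5.11}
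$$

These are the three exponents found numerically in [7], and they hold for every $\delta$. The distance from global equilibrium does depend on $\delta$:

| | $\delta=0$ | fixed $\delta\neq0$ |
|---|---|---|
| $\delta_f$ | $O(\mathcal E^{-1/2})$ | $\delta+O(\mathcal E^{-1/2})$ |
| $S_{geq}-S_{in}$ | $\asymp\mathcal E^{1/6}$ | $\asymp\mathcal E^{2/3}$ |
| $S_{geq}-S_f$ | $O(\mathcal E^{-1/3})$ | $\asymp\mathcal E^{2/3}$ |
| $\mathcal R$ | $1-O(\mathcal E^{-1/2})$ | $\asymp\mathcal E^{-1/2}$ |

Thus $\mathcal R\to1$ for $\delta=0$, while $\mathcal R\to0$ for every other fixed $\delta$.

The crossover can also be computed. Near global equilibrium at temperature $T$, equations (4.1), (5.5) and (5.7) give, up to cubic terms in $(\delta,\chi)$,

$$
S_f-S_{in}=\frac{z\cdot Mz}{4T},\qquad S_{geq}-S_f=\delta^2\,\partial_\delta S_1 .\tag{5.12}
$$

For $\delta=\hat\delta\,\mathcal E^{-1/4}$ it follows that

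$$
\mathcal R\to\frac1{1+\hat\delta^2/\hat\delta_0^2},\qquad\hat\delta_0^2=\lim_{\mathcal E\to\infty}\frac{\mathcal E^{1/2}\,z\cdot Mz}{4T\,\partial_\delta S_1}\in(0,\infty).\tag{5.13}
$$

**Four dimensions.** Here $\chi$ tends to a nonzero limit. Take $\delta=0$, and exclude the possible exceptional ratio of relaxation times at $\lambda=0$. Then $\Delta$ is a nonzero quadratic form.

Consider sufficiently small fixed stresses in any direction outside the null cone of $\Delta$. Equation (5.9) gives $1-\mathcal R\asymp|\chi|^2$ at large energy. Hence $\mathcal R$ stays bounded away from $1$, even though the initial temperatures agree.

### 5.4 Typical initial states

Fix the energy, allowing $\mathcal E=\infty$ in the rescaled variables. The homogeneous BRSSS states at rest then have $j+1$ coordinates. These are $\delta$ and the $j=(d+1)(d-2)$ components of the two shear stresses. Call a solution *regular* if it stays where (5.2) can be solved for the time derivatives.

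*The initial data of regular solutions that converge to global equilibrium have measure zero, with no restriction on the size of the initial anisotropy.*

We use the stable manifold theorem [14, Ch. IX]. It states that, near a fixed point of a smooth vector field, the solutions converging to it exponentially form a $C^1$ manifold. The dimension of this manifold is the number of eigenvalues with negative real part. By (5.6) that number is $j$, so the manifold is a hypersurface.

A solution that converges to global equilibrium eventually enters the region of Sec. 5.2. It then converges exponentially, and so it reaches this hypersurface. Its initial point lies in a preimage of the hypersurface under the flow at some integer time. These preimages are countably many null sets, which proves the statement.

Finally, we determine how close a typical state comes to thermalizing. Draw the initial state from any continuous positive density on a small neighbourhood of global equilibrium, conditioned on $S_{geq}-S_{in}<\epsilon S_{geq}$.

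*As $\epsilon\to0$, the law of $\mathcal R$ tends to $\mathrm{Beta}(j/2,\,1/2)$, independently of the energy, the couplings and the transport coefficients.*

To see this, choose linear coordinates $(Y_0,\mathbf Y)\in\mathbb R\times\mathbb R^j$ in which the two quadratic forms in (5.12), divided by $S_{geq}$, are $|\mathbf Y|^2$ and $Y_0^2$. After rescaling by $\sqrt\epsilon$, the conditioned measure tends to the uniform measure on the unit ball. At the same time,

$$
\mathcal R\to\frac{|\mathbf Y|^2}{|\mathbf Y|^2+Y_0^2},
$$

which has the stated law. The mean of this law is $j/(j+1)$, equal to $4/5$ in $d=3$ and $10/11$ in $d=4$.

## 6 Conclusions

For conformal sectors, global equilibrium has the largest entropy among all admissible homogeneous states. In the convex range this extends to inhomogeneous states at rest. This gives a proof of the statistical consistency proposed in [7], on a much larger space of states than the pseudo-equilibria.

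The large $N$ dynamics does not generally reach this maximum. Relaxation converts anisotropy into heat and divides it between the sectors according to (5.4). For small anisotropy, this changes the temperature mismatch only at second order. The thermalization displayed in [7] occurs because the initial temperatures agree and because a fixed shear stress becomes a vanishing perturbation in $d=3$. Equalizing a generic mismatch requires a process that can lower the entropy of one sector. Finite $N$ fluctuations of the effective metrics are a natural candidate, by analogy with the fluctuating piston [9].

Three questions remain open. The inequality (4.2) has not been proved for sectors in relative motion. We have not shown that every strongly anisotropic solution relaxes, although (5.1) and the measure-zero statement constrain those that do. Finally, Sec. 4.4 leaves the problem of characterizing the non-conformal equations of state for which global equilibrium is the entropy maximum.

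## References

[1] T. Faulkner and J. Polchinski, *Semi-holographic Fermi liquids*, arXiv:1001.5049.

[2] E. Iancu and A. Mukhopadhyay, *A semi-holographic model for heavy-ion collisions*, arXiv:1410.6448.

[3] S. Banerjee, N. Gaddam and A. Mukhopadhyay, *Illustrated study of the semiholographic nonperturbative framework*, arXiv:1701.01229.

[4] A. Kurkela, A. Mukhopadhyay, F. Preis, A. Rebhan and A. Soloviev, *Hybrid fluid models from mutual effective metric couplings*, arXiv:1805.05213.

[5] T. Mitra, S. Mondkar, A. Mukhopadhyay, A. Rebhan and A. Soloviev, *Hydrodynamic attractor of a hybrid viscous fluid in Bjorken flow*, arXiv:2006.09383.

[6] T. Mitra, S. Mondkar, A. Mukhopadhyay, A. Rebhan and A. Soloviev, *Hydrodynamization in hybrid Bjorken flow attractors*, arXiv:2211.05480.

[7] T. Mitra, S. Mondkar, A. Mukhopadhyay and A. Soloviev, *Hybrid thermalization in the large N limit*, arXiv:2506.20715.

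[8] T. Mitra, S. Mondkar, A. Mukhopadhyay and A. Soloviev, *On prethermal time crystals from semi-holography*, arXiv:2512.21690.

[9] J. Piasecki and C. Gruber, *From the adiabatic piston to macroscopic motion induced by fluctuations*, arXiv:cond-mat/9810196.

[10] C. Gruber, S. Pache and A. Lesne, *Deterministic motion of the controversial piston in the thermodynamic limit*, arXiv:cond-mat/0109542.

[11] C. S. Gardner, *Bound on the energy available from a plasma*, Phys. Fluids **6** (1963) 839.

[12] R. Baier, P. Romatschke, D. T. Son, A. O. Starinets and M. A. Stephanov, *Relativistic viscous hydrodynamics, conformal invariance, and holography*, arXiv:0712.2451.

[13] W. A. Hiscock and L. Lindblom, *Stability and causality in dissipative relativistic fluids*, Annals Phys. **151** (1983) 466; L. Gavassino, *Applying the Gibbs stability criterion to relativistic hydrodynamics*, arXiv:2104.09142.

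[14] P. Hartman, *Ordinary Differential Equations*, 2nd ed., SIAM (2002).

## A Explicit derivatives and their signs

Throughout, $(x,y)\in\Omega$. We use

$$
D_x=y+rnw,\qquad D_y=x+rnu,\qquad\beta(x)=\frac1{1-x}-\frac1{n+x}>\frac{n-1}{n(1-x)} .
$$

**The Jacobians.** Differentiating (3.2) gives

$$
\frac{\partial(\ln A_m,\ln B_m)}{\partial(x,y)}
=\Big(\frac mx-\frac{2D_x}D\Big)\Big(\frac my-\frac{2D_y}D\Big)-\Big(\beta(x)+\frac{2D_x}D\Big)\Big(\beta(y)+\frac{2D_y}D\Big)=:-\frac{F_m}{D}.
$$

With $D=n(xw+yu)+(n+1)xy-n(r-1)uw$, this becomes

$$
\begin{aligned}
F_m={}&\frac{mn(2r-m)(xw+yu)+m^2n(r-1)uw}{xy}+4m-m^2d\\
&+2D_x\beta(y)+2D_y\beta(x)+D\beta(x)\beta(y).
\end{aligned}\tag{A.1}
$$

Let $\omega=\sqrt{xy/(uw)}$, so that $x/u+y/w\geq2\omega$. For $0<m\leq2r$, the bound on $\beta$ gives

$$
F_m>4m-m^2d+4r(n-1)+\frac{m^2n(r-1)}{\omega^2}+\frac{4(n-1)}n\,\omega .\tag{A.2}
$$

For $m=\frac12$, the right side exceeds $2-d/4+4(n-1)>0$. This proves the first inequality of (3.3).

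The Hessian determinant of $\mathcal E_*$ is $\partial(T_a,T_b)/\partial(S_1,S_2)$. It therefore has the sign of $F_{(d+1)/2}$. There are three cases.

- For $d=3$, (A.2) gives $F_2>4(r-1)>0$.
- For $d=4$ and $r\geq5/4$, (A.2) and the arithmetic-geometric mean inequality give
$$
F_{5/2}>-5+\frac{75}{16\,\omega^2}+\frac83\,\omega\geq-5+3\left(\frac{25}3\right)^{1/3}>0 .
$$
- For $d=4$ and $r<5/4$, fix $y$ close to $1$ and let $x\to0$. The point stays in $\Omega$. With $m=5/2$, (A.1) gives
$$
xyF_m\to mn\left[(2r-m)y+m(r-1)w\right]<0 .
$$

**The energy.** From $\mathrm d\mathcal E=n\sum_ip_i\,\mathrm d\ln\rho_i$ we obtain

$$
\frac{D^3}n\,\partial_x\mathcal E=w(n+y)\Big(\frac D2-2xD_x\Big)-y\Big[(n-1+2x)D+2(n+x)uD_x\Big].\tag{A.3}
$$

Since $D=xD_x+n(1-rw)<xD_x+ny$, the first term is smaller than $nwy(n+y)/2$. Since $D+uD_x=n+y$, the square bracket exceeds $(n-1)(n+y)$. Hence, for $n\geq2$,

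$$
\frac{D^3}n\,\partial_x\mathcal E<y(n+y)\left[\frac{nw}2-(n-1)\right]<0 .
$$

Exchanging the sectors gives $\partial_y\mathcal E<0$, which completes the proof of (3.3).
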